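# Two-dimensional vortex quantum droplets with large winding numbers: the sharp stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-bound two-dimensional quantum droplets (QDs) with vorticity $S\le5$ were found numerically to be stable above a threshold norm $N_{\rm th}$, and an energy estimate suggested $N_{\rm th}\sim S^4$ with a fitted coefficient. We prove that spectrally stable vortex QDs exist for all sufficiently large $S$, and that $N_{\rm th}/S^4\to16\pi/(225\sigma^2)\approx5.07$, where $\sigma$ is an explicit surface-tension integral. The droplet is an annulus, which loses stability to the quadrupole mode when the ratio of its radii exceeds $3/5$. The proof covers all azimuthal modes, arbitrarily large norms, and perturbations that break the symmetry between the two components. Above a second explicit multiple of $S^4$, we prove nonlinear stability against centrally symmetric perturbations in the model with equal components. The ratio $3/5$ also governs the cubic-quintic equation, where it yields a parameter-free stability boundary close to the published numerical one.

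## I. Introduction

Quantum fluctuations can arrest the collapse of an attractive Bose mixture and bind it into a QD. In two dimensions they multiply the cubic term of the Gross-Pitaevskii equation (GPE) by a logarithm [1]. Li *et al.* [2] computed vortex QDs in this model. They found stability at $N>N_{\rm th}(S)$ for $S\le5$, and no stable states with $S\ge6$ at accessible norms. By comparing the energy of a vortex with that of its fragments they argued that $N_{\rm th}\sim S^4$, and they fitted the coefficient as $6$. That comparison does not control the perturbation spectrum.

Later numerical work reached higher winding numbers with the help of external potentials [3,4]. In free space, the closest work is that of Pego and Warchall [5] on the cubic-quintic (CQ) equation; see also the review [6]. They computed stability intervals for $S\le5$, with widths roughly proportional to $S^{-2}$. They also described the profile formally as two circular kinks, and gave heuristic reasons to expect stable vortices of every degree. The interpretation of flat-top solitons in terms of surface tension was developed in Ref. [7].

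Rigorous results include the stability of QDs without vorticity [8] and the instability of vortices with large $S$ for focusing power nonlinearities [9]. We know of no earlier proof of stability against azimuthal perturbations for the free-space vortices of Refs. [2,5], nor of a derivation of the threshold coefficient.

The aim of this work is to supply both, for large $S$. Two established ideas are used: exclusion of unstable eigenvalues by the sign of their energy, or Krein signature (see, e.g., Ref. [10]), and separation of interface displacements by a spectral gap, familiar from phase-field theory [11].

Section II sets up the model. Section III states and proves the result, Sec. IV compares it with published data, and Sec. V discusses its limits.

## II. The model

The lossless GPE system of Ref. [2], with $g>0$, is

$$i\partial_t\psi_\pm=-\tfrac12\nabla^2\psi_\pm+\frac{4\pi}{g}\left(|\psi_\pm|^2-|\psi_\mp|^2\right)\psi_\pm+(n\ln n)\,\psi_\pm,\qquad n=|\psi_+|^2+|\psi_-|^2. \tag{1}$$

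For equal components, put $n_0=e^{-1/2}$ and $\psi_\pm=\sqrt{n_0/2}\,e^{in_0t/2}u(\sqrt{n_0}\,\mathbf r,n_0t)$. The total norm is then $N=\int|u|^2d\mathbf r$, and

$$2iu_t=-\nabla^2u+G(|u|)u,\qquad G(f)=\frac{W'(f)}{2f},\qquad W(f)=f^2\left(1-f^2+f^2\ln f^2\right). \tag{2}$$

We use the following properties of $W$:

- It is $C^2$, vanishes at $f=0,1$, and is positive at all other $f>0$.
- $W''(0)=2$, $W''(1)\ge4$, and $|W-f^2|\le C(f^3+f^6)$.
- $1/20\le G\le1$ on $[0,1/2]$, and $G(f)\ge2(f-1)$ for $f\ge1$.

They also hold for the CQ potential $W=f^2(1-f^2)^2$. The kink $h$ and the surface tension $\sigma$ are defined by

$$h'=\sqrt{W(h)},\quad h(0)=\tfrac12,\qquad \sigma=\int_{-\infty}^{\infty} h'^2dx=\int_0^1\sqrt{W(f)}\,df. \tag{3}$$

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(r\,dr)$, and $\|U\|_*^2=\|U'\|^2+\|U\|^2+S^2\|U/r\|^2$. Square brackets denote the quadratic or sesquilinear form of an operator.

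A *vortex QD* is a solution $u=f(r)e^{iS\theta-i\lambda t/2}$ whose profile $f\ge0$ minimizes

$$\mathcal E(f)=\int_0^\infty\left(f'^2+\frac{S^2f^2}{r^2}+W(f)\right)r\,dr\qquad\text{at fixed } N=2\pi\|f\|^2 .$$

These are the states sought by imaginary-time integration at fixed $S$ and $N$. They obey

$$-f''-f'/r+S^2f/r^2+G(f)f=\lambda f. \tag{4}$$

Let the real and imaginary parts of a perturbation of $f$ be $Ue^{i(m\theta-\Lambda t)}+{\rm c.c.}$ and $-iVe^{i(m\theta-\Lambda t)}+{\rm c.c.}$ The Bogoliubov-de Gennes equations for $w=(U,V)$ are

$$H_mw=2\Lambda Jw,\qquad H_m=\begin{pmatrix}L_m&2mS/r^2\\2mS/r^2&T_m\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \tag{5}$$

$$L_m=-\partial_r^2-\frac1r\partial_r+\frac{S^2+m^2}{r^2}+\tfrac12W''(f)-\lambda,\qquad T_m=L_m-\tfrac12W''(f)+G(f).$$

Perturbations of Eq. (1) with opposite signs in the two components decouple from these. They obey Eq. (5) with

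$$L_m\ \text{ replaced by }\ T_m+(16\pi/g)f^2. \tag{6}$$

As in Ref. [2], *spectral stability* means that all eigenvalues $\Lambda$ are real, in both sectors. By symmetry it suffices to take $m\ge0$. We define $N_{\rm th}(S)$ as the infimum of those $N_0$ for which every vortex QD with $N>N_0$ is spectrally stable.

## III. Results

Introduce the decreasing function

$$\Gamma(q)=\frac{\pi(1-q)^3(1+q)}{4\sigma^2q^2}\quad(0<q<1),\qquad \Gamma(3/5)=\frac{16\pi}{225\sigma^2},\qquad\Gamma(1/4)=\frac{135\pi}{64\sigma^2}.$$

Fix $\varepsilon>0$. The symbols $o(1)$ and $\simeq$ (ratio tending to one) refer to $S\to\infty$. They are uniform in $N\ge\varepsilon S^4$, in the choice of minimizer, and in $m$ within the stated ranges. The positive constants $c,C$ are independent of $S$, $N$ and $m$.

**Theorem.** *There is $S_0(\varepsilon,g)$ such that vortex QDs exist for all $S\ge S_0$ and $N\ge\varepsilon S^4$, and each has the following properties.*

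*(i) The set $\{f>1/2\}$ is an interval $(a,R)$. With $q=a/R$,*

$$a\simeq\frac{(1-q)S^2}{2\sigma},\qquad N\simeq\Gamma(q)S^4,\qquad\lambda\simeq\frac{4\sigma^2q}{(1-q)^2S^2}. \tag{7}$$

*(ii) If $N\ge[\Gamma(3/5)+\varepsilon]S^4$, the QD is spectrally stable.*

*(iii) If $N\le[\Gamma(3/5)-\varepsilon]S^4$, it has a nonreal eigenvalue with $m=2$.*

*(iv) If $N\ge[\Gamma(1/4)+\varepsilon]S^4$, it is orbitally stable in $H^1$, modulo phase, under Eq. (2) for data with $u(-\mathbf r)=(-1)^Su(\mathbf r)$.*

*In particular,*

$$\lim_{S\to\infty}\frac{N_{\rm th}(S)}{S^4}=\frac{16\pi}{225\sigma^2}. \tag{8}$$

*Parts (i)–(iii) and Eq. (8) also hold for the scalar CQ equation, with $\sigma=1/4$.*

### A. The shape

**Existence.** Take a trial annulus with norm $N$, unit height, inner radius $\sqrt N$ and edges of unit width. It gives

$$\inf\mathcal E\le C(\sqrt N+S^2)\le C\sqrt N .$$

Hence $\inf(\mathcal E-\|f\|^2)<0$. Radial $H^1$ embeds compactly in $L^p$ for $2<p<\infty$ [12], so a weak limit of a minimizing sequence has $\mathcal E-\|f\|^2$ at most this infimum. In particular, $\int(W-f^2)r\,dr<0$. If its norm were below $N$, dilating it to norm $N$ would lower this integral and leave the other terms unchanged, which is impossible. Thus a minimizer exists.

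Its profile is positive for $r>0$ and is proportional to $r^S[1+O(r^2)]$ at the origin. Stationarity under dilation, and Eq. (4) at the maximum of $f$, give

$$\lambda\|f\|^2=\int W r\,dr,\qquad0<\lambda\le C/\sqrt N,\qquad f\le1+\lambda. \tag{9}$$

Since $\lambda<1$, the profile decays exponentially.

**A single maximum.** Differentiation of Eq. (4) gives

$$L_1f'=2S^2f/r^3. \tag{10}$$

Let $U$ equal $f'$ on a maximal interval where $f'<0$, and vanish elsewhere. Then $L_0[U]\le L_1[U]<0$. Two such intervals would give a two-dimensional negative subspace, whereas minimality implies

$$L_0[U]\ge0\quad\text{whenever}\quad\langle f,U\rangle=0. \tag{11}$$

So $f$ first increases and then decreases.

We have $W\ge cf^2$ for $f\le1/2$, $W\ge c(1-f)^2$ for $1/2\le f\le2$, and $\int Wr\,dr=o(N)$. Hence $\{f>1/2\}=(a,R)$ with $N\simeq\pi(R^2-a^2)$. Also $\mathcal E\ge2\int_R^\infty\sqrt W|f'|r\,dr\ge cR$. It follows that $c\sqrt N\le R\le C\sqrt N$ and $q\le1-c$.

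**The tails.** Put $\kappa=1/10$ and $p=f'/f$. Outside $(a,R)$,

$$p'+p/r+p^2=S^2/r^2+G-\lambda,\qquad4\kappa^2\le G-\lambda\le1 .$$

On $(0,a]$, the function $z=p-S/r$ satisfies $z'+(2S+1)z/r+z^2=G-\lambda$ and $z(0)=0$, so $0\le z\le1$. At a point where $p=\kappa$ we have $1/r\le\kappa$, and thus $p'>0$. Therefore

$$\max(S/r,\kappa)\le f'/f\le S/r+1\qquad(r\le a). \tag{12}$$

On $[R,\infty)$ we have $p\le-\kappa$. Otherwise $p$ would increase at rate at least $3\kappa^2$ and become positive.

**The size of the hole.** Multiplying Eq. (4) by $f'$ and integrating gives

$$\int_0^\infty f'^2\frac{dr}{r}=S^2\int_0^\infty f^2\frac{dr}{r^3}. \tag{13}$$

We claim that $|f'|/r\le C(a+S)/a^2$. For $r\le a$ this follows from Eq. (12), which implies $f\le(r/a)^S$. For $r\ge a$, apply the mean value theorem and $|(rf')'|\le Cr(1+S^2/a^2)$ on intervals of length $a/(a+S)$.

As $\int|f'|dr\le3$, the left side of Eq. (13) is at most $C(a+S)/a^2$. The right side is at least $S^2(1-q^2)/(8a^2)$. Hence $a\ge cS^2$.

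**The edges and the interior.** The coefficients $1/r$, $S^2/r^2$ and $\lambda$ therefore tend to zero near both edges. Every local limit of $f(a+x)$ or $f(R-x)$ solves $h''=W'(h)/2$, equals $1/2$ at $x=0$, and decays at $-\infty$. So both functions converge to the kink (3) in $C^1_{\rm loc}$. For $r\ge R$, the tail bound and Eq. (4) give $f+|f'|\le Ce^{-\kappa(r-R)}$.

Because $f$ has a single maximum, it is close to $1$ on $[a+\ell,R-\ell]$ when $\ell$ is a large constant. There, by Eqs. (4) and (10), both $1-f$ and $f'$ solve equations $-v''-v'/r+k(r)v=s(r)$ with $k\ge1$. The sources are $O(\lambda+S^2/r^2)$ and $O(S^2/r^3)$, respectively. With $E(r)=e^{-\kappa(r-a)}+e^{-\kappa(R-r)}$, the maximum principle gives

$$|1-f|\le C\left(E+\lambda+S^2/r^2\right),\qquad|f'|\le C\left(E+S^2/r^3\right)\qquad(a\le r\le R), \tag{14}$$

the right sides being supersolutions.

These bounds allow passage to the limit in the integrals. Equations (13) and (9) become

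$$\sigma\left(\frac1a+\frac1R\right)\simeq\frac{S^2}2\left(\frac1{a^2}-\frac1{R^2}\right),\qquad\frac\lambda2(R^2-a^2)\simeq\sigma(a+R).$$

Together with $N\simeq\pi(R^2-a^2)$, this proves (i) and makes the two-kink picture of Ref. [5] rigorous.

### B. Dynamical stability

The perturbation energy in a frame rotating with angular velocity $\Omega$ is

$$Q_m^\Omega[w]=\langle w,(H_m-2m\Omega J)w\rangle=L_m[U]+T_m[V]+4m\,{\rm Re}\langle U,bV\rangle,\qquad b=\frac S{r^2}-\Omega .$$

Near the origin, its centrifugal terms are understood in the combined form

$$\left[(S+m)^2|U+V|^2+(S-m)^2|U-V|^2\right]/(2r^2)\ge0. \tag{15}$$

If Eq. (5) holds with nonreal $\Lambda$, then $\langle w,H_mw\rangle=\langle w,Jw\rangle=0$, because both numbers are real. Thus

$$Q_m^\Omega[w]=0\quad\text{for every real }\Omega. \tag{16}$$

To exclude such eigenvalues we may therefore choose a different frame for each $m$. We first reduce $Q_m^\Omega$ to a form in two edge displacements and two edge phases.

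#### 1. Perturbations of the amplitude

Let $\zeta_2$ rise smoothly from $0$ to $1$ in the middle third of $(a,R)$, with $|\zeta_2'|\le C/R$ and $|\zeta_2''|\le C/R^2$. Put $\zeta_1=1-\zeta_2$ and

$$Z_1=(a/S)\zeta_1f',\qquad Z_2=-(R/S)\zeta_2f'.$$

Every $U$ with $\|U\|_*<\infty$ has a unique decomposition

$$U=XZ_1+YZ_2+\tilde U,\qquad\tilde U(a)=\tilde U(R)=0 .$$

Define

$$A_m=1+\frac{(m^2-1)(1-q)}2,\qquad B_m=-1+\frac{(m^2-1)(1-q)}{2q},$$

$$\nu_m=(1+m^2)|X|^2+\left(1+|m^2-1|/q\right)|Y|^2 .$$

**Lemma 1.** *For $0\le m\le3S$, we have $L_m[\tilde U]\ge c\|\tilde U\|_*^2$ and*

$$L_m[U]=A_m|X|^2+B_m|Y|^2+L_m[\tilde U]+o(1)\left(\nu_m+\|\tilde U\|_*^2\right). \tag{17}$$

*Proof.* The operator $-\partial_x^2+W''(h)/2$ has essential spectrum $[1,\infty)$ and the positive ground state $h'$, with eigenvalue zero. It is therefore bounded below by a positive constant on functions vanishing at $x=0$.

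We use the localization identity

$$L[U]=\sum_i L[j_iU]-\sum_i\|j_i'U\|^2\qquad\Big(\sum_ij_i^2=1\Big). \tag{18}$$

Choose two cutoffs equal to one within distance $\ell$ of the respective edges and supported within distance $2\ell$, and a third covering the rest. The first two pieces are bounded below by the kink limit. On the third, $W''(f)/2\ge1/2$ if $\ell$ is a large constant. The error in Eq. (18) is at most $C\ell^{-2}\|\tilde U\|^2$. Thus $L_m[\tilde U]$ exceeds $c\|\tilde U\|^2$ even without its centrifugal term. Since $W''(f)$ is bounded, the first claim follows.

Equation (10) gives the exact identities

$$L_1[\zeta_if',\zeta_kf']=2S^2\int\zeta_i\zeta_kff'\frac{dr}{r^2}+\int\zeta_i'\zeta_k'f'^2r\,dr,$$

$$L_1[\zeta_if',\tilde U]=2S^2\langle\zeta_if/r^3,\tilde U\rangle+\int f'\left[2r\zeta_i'\tilde U'+(r\zeta_i')'\tilde U\right]dr .$$

Where the cutoffs vary, $f'=O(S^2/R^3)$. The estimates of Sec. III A therefore give

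$$L_1[Z_1]\simeq1,\qquad L_1[Z_2]\simeq-1,\qquad L_1[Z_1,Z_2]=o(1),\qquad|L_1[Z_i,\tilde U]|\le C(S/a)\|\tilde U\|_* .$$

It remains to add $(m^2-1)\|U/r\|^2$. By Eqs. (7) and (14),

$$\|Z_1/r\|^2\simeq\frac{\sigma a}{S^2}\simeq\frac{1-q}2,\qquad\|Z_2/r\|^2\simeq\frac{\sigma R}{S^2}\simeq\frac{1-q}{2q},\qquad\langle Z_1/r,Z_2/r\rangle=o(1).$$

The cross terms with $\tilde U$ are negligible because $\|Z_i/r^2\|\le(C/a)\|Z_i/r\|$ and $m/a\to0$. ∎

#### 2. Perturbations of the phase

Write $V=f\chi$, $\alpha=\chi(a)$ and $\beta=\chi(R)$. Equation (4) implies

$$T:=T_m[V]=\int f^2\left(|\chi'|^2+m^2|\chi|^2/r^2\right)r\,dr\ge m^2\|V/r\|^2. \tag{19}$$

For $m\ge1$, put

$$K_m=\frac{1+q^{2m}}{1-q^{2m}},\qquad D_m=\frac{2q^m}{1-q^{2m}},\qquad\tau_m=K_m(|\alpha|^2+|\beta|^2)-2D_m{\rm Re}\,\bar\alpha\beta .$$

Then $K_m^2-D_m^2=1$, and $\tau_m$ is uniformly comparable to $|\alpha|^2+|\beta|^2$. Also put

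$$\vartheta_1=1-\Omega a^2/S,\qquad\vartheta_2=1-\Omega R^2/S .$$

**Lemma 2.** *Let $1\le m\le3S$, and let $\Omega$ be complex with $|\Omega|\le CS/R^2$. The infimum of $T$ at given $\alpha,\beta$ is $[1+o(1)]m\tau_m$. Moreover,*

$$2\int bZ_1Vr\,dr=\vartheta_1\alpha+o(1)\sqrt{T/m},\qquad2\int bZ_2Vr\,dr=\vartheta_2\beta+o(1)\sqrt{T/m}. \tag{20}$$

*Proof.* With $s=\ln r$, we have $T=\int f^2(|\chi_s|^2+m^2|\chi|^2)ds$. On $[a,R]$, $f\ge1/2$, so $m|\chi|^2\le CT$ there. The Cauchy-Schwarz inequality and the monotonicity of the tails give

$$f|\chi-\alpha|\le C\sqrt{T|\ln(r/a)|}\ \ (r\le R),\qquad f|\chi-\beta|\le C\sqrt{T|\ln(r/R)|}\ \ (r\ge a). \tag{21}$$

On $[a+\sqrt S,R-\sqrt S]$ we have $f\simeq1$. Since $m\sqrt S/a\to0$, the endpoint values of $\chi$ differ from $\alpha,\beta$ by $o(1)\sqrt{T/m}$, and the logarithmic length of this interval is $\ln(1/q)+o(1/m)$. Minimizing over it, with $\chi$ a combination of $r^{\pm m}$, gives $T\ge[1-o(1)]m\tau_m$.

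Conversely, take such a combination on $[a,R]$ and continue it by constants. The tails add only $O(m^2/a)(|\alpha|^2+|\beta|^2)=o(m\tau_m)$.

The first integral in Eq. (20) equals

$$2\int\left(1-\Omega r^2/S\right)(a/r)\,\zeta_1ff'\chi\,dr .$$

Replacing $\chi$ by $\alpha$ gives $[\vartheta_1+o(1)]\alpha$. By Eqs. (12), (14) and (21), the replacement costs at most $C\sqrt T(a^{-1/2}+S^2/a^2)=o(1)\sqrt{T/m}$. The second integral is treated in the same way at $R$. ∎

#### 3. The reduced energy

Let $I=[S^{3/2},S^{1/2}R]$. On this interval $|rb|\le CS^{-1/2}$, so Eq. (19) gives

$$m\int_I|b\tilde UV|r\,dr\le CS^{-1/2}\|\tilde U\|\sqrt T. \tag{22}$$

Choose cutoffs with $j^2+j_0^2=1$, such that $j=1$ on $[a/2,2R]$, $j=0$ outside $I$, and $|j'|+|j_0'|\le C/(r\ln S)$. On the support of $j_0$, both $G(f)$ and $W''(f)/2$ are $1+o(1)$. Applying Eq. (18) to $T_m$, with $m\ge1$, gives a bound needed later:

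$$\int_{r\notin I}\left(1+S^2/r^2\right)|V|^2r\,dr\le CT. \tag{23}$$

Now let $1\le m\le3S$ and $0\le\Omega\le2S/R^2$, and apply Eq. (18) to $Q_m^\Omega$. Let $X,Y,\tilde U,\alpha,\beta,T$ refer to the piece $jw$. By Eq. (15) and $m\Omega\to0$, the other piece satisfies $Q_m^\Omega[j_0w]\ge\frac12\|j_0w\|^2$.

Where the cutoffs vary, $Z_1$ and $Z_2$ are exponentially small. By Eq. (19), the localization error is therefore $o(1)(\nu_m+T+\|\tilde U\|^2+\|j_0w\|^2)$. Lemmas 1 and 2 and Eq. (22) now yield

$$Q_m^\Omega[w]\ge F+(T-m\tau_m)+c\left(\|\tilde U\|_*^2+\|j_0w\|^2\right)-o(1)(\nu_m+T), \tag{24}$$

$$F=A_m|X|^2+B_m|Y|^2+m\tau_m+2m\,{\rm Re}\left(\vartheta_1\bar X\alpha+\vartheta_2\bar Y\beta\right).$$

Minimizing $F$ over $\alpha,\beta$ leaves the form in $(X,Y)$ with matrix

$$M=\begin{pmatrix}A_m-mK_m\vartheta_1^2&-mD_m\vartheta_1\vartheta_2\\-mD_m\vartheta_1\vartheta_2&B_m-mK_m\vartheta_2^2\end{pmatrix}. \tag{25}$$

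**Positivity criterion.** *If the form of $M$ is at least $c\nu_m$, then $Q_m^\Omega[w]>0$ for all $w\ne0$.*

Indeed, at the minimizing $\alpha,\beta$ we have $m\tau_m\le C\nu_m$, so completing the square gives $F\ge c(\nu_m+m\tau_m)$. By Lemma 2, the right side of Eq. (24) is then at least $c(\nu_m+T+\|\tilde U\|_*^2+\|j_0w\|^2)$, which vanishes only for $w=0$.

#### 4. Stability at $q<3/5$

Under the hypothesis of (ii), Eq. (7) gives $q\le3/5-c$. Suppose that $w\neq0$ solves Eq. (5) with nonreal $\Lambda$. We derive a contradiction for each $m$.

**Modes $2\le m\le3S$.** Let the frame rotate with the outer edge, $\Omega=S/R^2$. Then $\vartheta_2=0$ and $\vartheta_1=1-q^2$, so $M$ is diagonal. Its second entry satisfies

$$M_{22}=B_m\ge\frac{m^2-1}{q}\cdot\frac{3-5q}{6}, \tag{26}$$

with equality at $m=2$. This is the origin of the ratio $3/5$.

Since $K_m(1-q^2)\le K_2(1-q^2)\le1$, the first entry satisfies

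$$M_{11}\ge1+(1-q)\left[\tfrac12(m^2-1)-m(1+q)\right].$$

The right side increases with $m\ge2$ and grows quadratically. At $m=2$ it equals $\frac12-\frac32q+2q^2\ge\frac7{32}$. Hence $M_{11}\ge cm^2$, and the positivity criterion contradicts Eq. (16).

**Modes $m>3S$.** Take $\Omega=0$. By Eq. (19),

$$Q_m^0[w]\ge L_m[U]-4S^2\|U/r\|^2\ge L_S[U].$$

Lemma 1 shows that $L_S[U]>0$ for $U\ne0$. If $U=0$, then $Q_m^0[w]=T>0$. Either case contradicts Eq. (16).

**Mode $m=0$.** Since $T_0f=0$, Eq. (5) implies $\langle f,U\rangle=0$. Equations (11), (16) and (19) then force $V\propto f$. Equation (5) gives $U=0$, and then $V=0$.

**Mode $m=1$.** Translation invariance provides the zero mode $w_0=(f',-Sf/r)$ of $H_1$. Both $w$ and $w_0$ satisfy the momentum constraint

$$\langle w_0,Jw\rangle=\int\left(f'V-SfU/r\right)r\,dr=0. \tag{27}$$

Subtracting a multiple of $w_0$ from $w$ therefore preserves Eqs. (16) and (27), and leaves $w\ne0$. We use this freedom to make $U(a)=0$, that is, $X=0$.

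For the components of $jw$, Eqs. (14) and (21) give

$$\int f'\,jV\,r\,dr=\tfrac12(a\alpha-R\beta)+o(R)\sqrt T,\qquad S\int f\,jU\,dr=\tfrac12RY+o(R)\left(|Y|+\|\tilde U\|\right).$$

Here we used $S\|f/r\|\le CS\sqrt{1+\ln(R/a)}=o(R)$. The piece $(1-j)w$ contributes $o(1)\|j_0w\|$ to Eq. (27). With $\xi=\beta-q\alpha$ and $\eta=\alpha-q\beta$, the constraint becomes

$$Y=-\xi+o(1)\left(\sqrt T+\|\tilde U\|+\|j_0w\|\right).$$

Choose $\Omega=2S/R^2$, so that $\vartheta_2=-1$. We have

$$B_1=-1,\qquad\tau_1=\frac{|\xi|^2+|\eta|^2}{1-q^2},\qquad\beta=\frac{\xi+q\eta}{1-q^2}.$$

Up to an error $o(1)(T+\|\tilde U\|^2+\|j_0w\|^2)$, it follows that

$$F=-|\xi|^2+\tau_1+2\,{\rm Re}\,\bar\xi\beta=\frac{2|\xi|^2+|\eta+q\xi|^2}{1-q^2}\ge c\tau_1 .$$

Equation (24) now gives $Q_1^\Omega[w]>0$, contradicting Eq. (16).

None of these bounds deteriorates as $q\to0$. This proves (ii) for equal components, with no upper limit on $N$.

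#### 5. Instability at $q>3/5$

If (iii) were false, there would be QDs with $S\to\infty$ and $q$ converging to a point of $(3/5,1)$, all having only real eigenvalues at $m=2$. Put $\Lambda=2\Omega$ and $\Omega=Sz/a^2$, with $z$ in an arbitrary fixed complex disk.

Consider the sesquilinear form of $H_2-4\Omega J$ in the variables $(X,Y;\tilde U,V)$, now without the cutoff $j$. Equip the last two variables with the squared norm $L_2[\tilde U]+T_2[V]$. For each QD this is equivalent to $\|\tilde U\|_*^2+\|V\|_*^2$, by Lemma 1 and Eqs. (19) and (23).

Equations (22) and (23) show that the coupling between $\tilde U$ and $V$ is $o(1)$ in this norm. The $(\tilde U,V)$ block is thus the identity plus $o(1)$, and can be inverted. Eliminating it leaves a $2\times2$ matrix $M_S(z)$, holomorphic in $z$. Each zero of its determinant gives an eigenvalue of Eq. (5).

By Lemma 1, the coupling of $(X,Y)$ to $\tilde U$ is $o(1)$. By Lemma 2, their coupling to $V$ is through the functionals $2\vartheta_1\alpha$ and $2\vartheta_2\beta$, up to $o(1)$. The Gram matrix of the functionals $\alpha,\beta$ is the inverse of the matrix of the constrained minimum of $T$. By Lemma 2 it equals

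$$\frac12\begin{pmatrix}K_2&D_2\\D_2&K_2\end{pmatrix}+o(1).$$

Hence $M_S(z)$ converges uniformly to the matrix (25), with $m=2$, $\vartheta_1=1-z$, $\vartheta_2=1-z/q^2$, and $q$ now denoting the limit. By Hurwitz's theorem, it suffices to show that $\det M$ has a nonreal zero.

Put $K=K_2$ and

$$y=2(z-q^2),\qquad d=2(1-q^2),\qquad k_1=5-3q,\qquad k_2=q^3(5q-3)>0 .$$

Then

$$P(y):=4q^4\det M=y^2(y-d)^2+Kk_2(y-d)^2-Kk_1y^2-k_1k_2 . \tag{28}$$

With $b_1=k_1-Kd^2$ and $b_2=K(k_1-k_2)-d^2$,

$$P(0)=-k_2b_1,\qquad P'(0)=-2Kdk_2,\qquad P''(0)=-2b_2 .$$

Since $Kd=2(1+q^4)/(1+q^2)\le2$, we have for $3/5<q<1$

$$b_1\ge1-3q+4q^2>\frac{k_2}{q^2},$$

$$b_2=(1+q^4)\left(5-\frac{3q}{1+q^2}\right)-d^2\ge8q^2-\frac{1+q^4}2\ge6q^2 .$$

Thus $b_1b_2>6k_2$.

If all four roots $y_i$ were real, the inequality $(\sum y_i^{-1})^2\le4\sum y_i^{-2}$ would give $3P'(0)^2\ge4P(0)P''(0)$. This means $2b_1b_2\le3(Kd)^2k_2\le12k_2$, a contradiction. Part (iii) follows.

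### C. Perturbations breaking the symmetry between the components

Put $\gamma=16\pi/g$. At an edge, the operator (6) with $m=0$ tends to $-\partial_x^2+G(h)+\gamma h^2$. Its form is

$$\int h^2\left(|(U/h)'|^2+\gamma|U|^2\right)dx>0,$$

and its essential spectrum starts at $\min(1,\gamma)$. It therefore has a positive lower bound. The localization used in Lemma 1 then gives, with no condition at the edges,

$$T_m[U]+\gamma\|fU\|^2\ge c_g\|U\|^2\qquad(m\ge0).$$

Take $\Omega=0$ and any $m\ge1$, and localize with $j,j_0$. With $T=T_m[jV]$, Eqs. (15) and (19) bound the energy in this sector below by

$$c_g\|jU\|^2+T-4S^{-1/2}\|jU\|\sqrt T+\tfrac12\|j_0w\|^2-o(1)\left(\|jU\|^2+T+\|j_0w\|^2\right).$$

This is positive for $w\neq0$, which excludes nonreal eigenvalues by Eq. (16). For $m=0$, zero energy forces $U=0$, and then $\Lambda V=0$. The proof of (ii) is complete.

### D. Nonlinear stability

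Under the hypothesis of (iv), $q\le1/4$. The stated symmetry is preserved by Eq. (2) and admits only even $m$. The second variation of the conserved functional

$$\int\left(|\nabla u|^2+W(|u|)-\lambda|u|^2\right)d\mathbf r$$

decomposes into the forms $Q_m^0$, for which $\vartheta_1=\vartheta_2=1$.

For $2\le m\le3S$ we have $K_m<1.01$ and $mD_m<0.26$. Therefore

$$M_{11}\ge1+\tfrac38(m^2-1)-1.01m\ge0.105,\qquad M_{22}\ge0.12\,\frac{m^2-1}q\ge1.44,$$

and $M_{12}^2\le M_{11}M_{22}/2$. The positivity criterion gives $Q_m^0>0$. The case $m>3S$ was treated in Sec. III B 4.

For $m=0$, impose $\langle f,U\rangle=\langle f,V\rangle=0$. Then $T_0[V]>0$ unless $V=0$. Since $\langle f,Z_1\rangle\simeq a^2/(2S)$, $\langle f,Z_2\rangle\simeq R^2/(2S)$ and $\|f\|\le CR$, the condition on $U$ gives

$$|Y|^2/q\le3q^3|X|^2+\frac{CS^2}{aR}\|\tilde U\|^2 .$$

Here $S^2/(aR)\to0$, while $A_0|X|^2+B_0|Y|^2=\frac12(1+q)(|X|^2-|Y|^2/q)$. Lemma 1 therefore gives $L_0[U]>0$ for $U\neq0$.

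The second variation is thus positive on symmetric perturbations that are tangent to the fixed-norm surface and orthogonal to the phase rotation. It differs from the form of $-\nabla^2+1-\lambda$ by a compact form, so it is coercive in $H^1$ on that subspace.

Equation (2) is globally well posed in $H^1(\mathbb R^2)$ and conserves norm and energy [8]. For such a flow, this constrained coercivity implies orbital stability by the standard Lyapunov argument [13,14]. This proves (iv). ∎

## IV. Physical estimates

For the logarithmic model, Simpson's rule with step $0.1$ in Eq. (3) gives $\sigma\approx0.210$. In the units of Eq. (1), the threshold droplet has

$$N_{\rm th}\approx5.07S^4,\qquad r_{\rm in}\approx1.22S^2,\qquad r_{\rm out}\approx2.04S^2,\qquad\mu\approx-\frac1{2\sqrt e}+\frac{0.20}{S^2},$$

where $\mu$ is the chemical potential. Part (iv) applies above approximately $150S^4$.

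As $N/S^4\to\infty$, the hole radius increases to about $3.06S^2$. The Thomas-Fermi estimate $2.8S$ of Ref. [2] therefore does not extend to stable droplets with large $S$.

For the CQ equation $iu_t+\frac12\nabla^2u+|u|^2u-|u|^4u=0$, with $u\propto e^{ikt}$, rescaling gives $k=\frac3{16}(1-\lambda)$. Equation (7) at $q=3/5$ places the stability boundary at

$$k_{\rm th}=\frac3{16}-\frac{45}{256S^2}+o(S^{-2}). \tag{29}$$

The theorem is asymptotic, but its leading terms are already close to the published numerical thresholds at moderate $S$. No parameter is fitted in this comparison.

| $S$ | 3 | 4 | 5 |
|---|---|---|---|
| $N_{\rm th}$, Ref. [2] | 510 | 1380 | 3550 |
| $N_{\rm th}$, Eq. (8) | 410 | 1300 | 3170 |
| $k_{\rm th}$, Ref. [5], as quoted in [6] | 0.1700 | 0.1769 | 0.1806 |
| $k_{\rm th}$, Eq. (29) | 0.1680 | 0.1765 | 0.1805 |

For $S=6$, Eq. (8) suggests looking for stable QDs at norms above roughly $6600$.

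## V. Conclusion

There is no upper limit on the vorticity of spectrally stable two-dimensional QDs in free space. At large $S$, stability is decided by the ratio of the inner and outer radii. Its critical value is $3/5$, where the restoring force for quadrupole deformations of the outer edge changes sign. This turns the estimate $N_{\rm th}\sim S^4$ of Ref. [2] into a theorem with an exact coefficient. It also confirms, for all sufficiently large degrees, the expectation of Ref. [5] for the CQ equation.

The proof gives no numerical value of $S_0$, so it does not certify any particular small winding number. It concerns energy-minimizing profiles with the same vorticity in both components, and it neglects losses. Nonlinear stability is established only for centrally symmetric perturbations of Eq. (2), a class that includes splitting into two equal fragments. It need not hold for general perturbations, because modes of negative energy can make a spectrally stable vortex orbitally unstable [15].
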